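\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[A Short Route to Linear Independence]
{A Short Route to the Linear Independence of $1,\zeta(3),\zeta(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost fifty years after Ap\'ery's theorem, the numbers $1,\zeta(3),\zeta(4)$ were proved linearly independent over $\Q$ by Lai, and independently by Leibtag, Barkan, Kalisch, Weinbaum, Shalyt, and Kaminer. The second proof uses computer certificates, and bounds the irrationality measure of every nonzero rational combination of $\zeta(3)$ and $\zeta(4)$ by $66.3$. Here we give a short proof of both statements that can be checked by hand. We estimate one Hankel determinant from above by Cauchy's inequality, and from below by counting residue classes. The result is a lower bound for integer linear forms, uniform in their coefficients, which gives
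\[
  \mu\bigl(A\zeta(3)+B\zeta(4)\bigr)\le 65.3
\]
for all rational $A,B$, not both zero.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof that $\zeta(3)$ is irrational \cite{apery} was followed within months by a proof of Beukers \cite{beukers} that a reader could verify in one sitting. The recent results on zeta values are harder to check. Many of them use determinants of linear forms, a method studied by Zudilin \cite{zudilin} and Brown \cite{brown} and applied by Fauzan to $\zeta(5)$ \cite{fauzan}.

Two proofs of the linear independence of $1,\zeta(3),\zeta(4)$ appeared in October 2026. Lai \cite{lai} follows Fauzan's method. He uses an auxiliary prime for nonvanishing, minors of local matrices over three ranges of primes for the arithmetic, and Heine's identity with orthogonal polynomials for the size. His theorem is qualitative. Leibtag et al.\ \cite{cmf} use conservative matrix fields and also obtain the irrationality measure bound $66.3$. Their proof relies on machine verification of a dual pairing, several recurrences, characteristic roots, and a prime count taken over two presentations of the approximants.

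Can the quantitative theorem be proved by hand in a few pages? We show that it can. Beyond elementary algebra and complex analysis, we need only Stirling's formula and the prime number theorem.

\subsection{Main Results}

We prove a linear independence measure.

\begin{mthm}\label{thm:form}
There is a constant $\kappa>0$ such that, for all integers $A,B,C$ with $H=\max(|A|,|B|)\ge1$,
\[
  |A\zeta(3)+B\zeta(4)-C|\ge \kappa H^{-64.3}.
\]
\end{mthm}

It implies the main theorem of \cite{cmf} on $\zeta(3)$ and $\zeta(4)$, with $65.3$ in place of $66.3$.

\begin{mthm}\label{thm:mu}
If $A,B\in\Q$ are not both zero, then $A\zeta(3)+B\zeta(4)$ is irrational and
\[
  \mu\bigl(A\zeta(3)+B\zeta(4)\bigr)\le 65.3 .
\]
\end{mthm}

The closest earlier work is Lai's. Our determinant is a variant of his, built from a rational function with triple zeros and double poles. The quadratic count in residue classes behind Lemma~\ref{lem:small} and the restriction to few rows behind Lemma~\ref{lem:large} also have counterparts in \cite[\S4]{lai}. The simplification comes from three changes.
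\begin{enumerate}
\item We leave a gap between the zeros and the poles, a feature also present in the rational functions of \cite{cmf}. The determinant is then small enough to be estimated through its largest entry in a suitable basis.
\item The contribution of the small primes is summed in closed form, as the logarithm of one product of differences. The large primes need a single piecewise linear bound.
\item For nonvanishing we adapt the difference-equation argument of Fischler, Lai, Sprang, and Zudilin \cite[\S5]{flsz}. It applies to all coefficients $A,B,C$ at every stage of the construction, so the measure needs no separate argument.
\end{enumerate}

\subsection{Paper Structure}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:functional} defines the determinant, and Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:outlook} comments on the scope of the method. The appendix evaluates the four numerical constants.

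\section{Preliminaries}\label{sec:prelim}

We write $x_+=\max(x,0)$ and $\ii=\sqrt{-1}$. The letter $p$ denotes a prime, $v_p$ its valuation, and $\Z_{(p)}$ the ring of $p$-integral rationals.

\subsection{Diophantine Approximations and Asymptotics}

\begin{defn}[Irrationality measure]
For irrational $\xi$, let $\mu(\xi)$ be the infimum of the exponents $\mu$ for which $|\xi-a/q|>q^{-\mu}$ holds for all integers $a$ and all large integers $q$.
\end{defn}

Stirling's formula gives
\begin{equation}\label{eq:S}
  S(N):=\sum_{\substack{1\le i,j\le N\\ i\ne j}}\log|i-j|
  =2\sum_{j=0}^{N-1}\log j!=N^2\log N-\tfrac32N^2+o(N^2).
\end{equation}
The prime number theorem gives, for continuous $f$ on $[a,b]\subset[0,\infty)$,
\begin{equation}\label{eq:pnt}
  \sum_{an<p\le bn}f(p/n)\log p=n\int_a^bf(x)\,dx+o(n).
\end{equation}

\subsection{Hankel Determinants}

For a linear map $L\colon\Q[z]\to\Q$, put
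\[
  \Delta_m=\det\bigl(L(z^{i+j})\bigr)_{0\le i,j<m},\qquad \Delta_0=1 .
\]
If $P_i$ has degree $i$ and leading coefficient $b_i$, then
\begin{equation}\label{eq:basis}
  \det\bigl(L(P_iP_j)\bigr)_{0\le i,j<m}=\Delta_m\prod_{i<m}b_i^2 .
\end{equation}
For monic $P_i$, expanding this determinant shows that
\begin{equation}\label{eq:weights}
  v_p\bigl(L(P_iP_j)\bigr)\ge-\frac{\gamma_i+\gamma_j}2\quad(i,j<m)
  \qquad\Longrightarrow\qquad
  -v_p(\Delta_m)\le\sum_{i<m}\gamma_i .
\end{equation}
We also need a classical fact from Kronecker's theory of Hankel matrices.

\begin{lemma}[Vanishing determinants]\label{lem:kronecker}
Suppose $m<N$, $\Delta_m\ne0$, and $\Delta_{m+1}=\dots=\Delta_N=0$. Then some monic $P$ of degree $m$ satisfies $L(z^jP)=0$ for $0\le j<N$.
\end{lemma}

\begin{proof}
As $\Delta_m\ne0$, some monic $P$ of degree $m$ satisfies these equations for $j<m$. Suppose they first fail at $j=r$, where $m\le r<N$. In the basis $1,\dots,z^{m-1},P,zP,\dots,z^{r-m}P$, the matrix in \eqref{eq:basis} is block diagonal. Its second block has $L(z^rP)$ on the antidiagonal and zeros above it. Hence $\Delta_{r+1}=\pm\Delta_mL(z^rP)^{r-m+1}\ne0$, a contradiction.
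\end{proof}

\section{The Residue Functional}\label{sec:functional}

Let $A,B,C,H$ be as in Theorem~\ref{thm:form}, and put
\[
  \lambda=A\zeta(3)+B\zeta(4)-C,\qquad g(z)=\frac{3A}{z^2}+\frac{2B}{z^3}.
\]
For an integer $n\ge2$, define
\[
  U(z)=\prod_{-2n<j\le0}(z-j)^3,\qquad
  V(z)=\prod_{n<k\le8n}(z-k)^2,\qquad R=\frac UV .
\]
Thus $R$ has degree $-8n$. We call its poles $k=n+1,\dots,8n$ the \emph{nodes}; sums over $k$ always run over the nodes. To each node attach the polynomial
\[
  \psi_k(z)=-\sum_{j=1}^{k-1}g(j)-\Bigl(6C+\sum_{j=1}^{k-1}g'(j)\Bigr)(z-k)\in\Q[z].
\]

\begin{defn}[The functional]
For $P\in\Q[z]$, let
\[
  L(P)=\sum_k\Res_{z=k}\,R(z)P(z)\psi_k(z)\in\Q .
\]
\end{defn}

From now on $\Delta_m$ refers to this functional. All error terms are taken as $n\to\infty$, and are \emph{uniform in $A,B,C$ and $m$}.

\section{Proving the Irrationality Exponent Using Determinants}\label{sec:proof}

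\subsection{The proof scheme}

We show that (i) $L$ is a contour integral plus a multiple of $\lambda$; (ii) consequently $\Delta_m$ is small when $m$ is close to $4n$, unless $H$ or $|\lambda|$ is large; (iii) a nonzero $\Delta_m$ cannot be too small; and (iv) $\Delta_m\ne0$ for some $m$ close to $4n$.

\subsection{Linear Independence of \texorpdfstring{$1,\zeta(3),\zeta(4)$}{1, zeta(3), zeta(4)}}
\leavevmode

\step{Identifying the constant.}
Put $z_0=\frac12-2n$, $a_k=\lim_{z\to k}(z-k)^2R(z)$, and
\[
  K(z)=\sum_{j\in\Z}g(z+j)=\frac{3A\pi^2}{\sin^2\pi z}+\frac{2B\pi^3\cos\pi z}{\sin^3\pi z}.
\]
The following is a Barnes-type representation, as in \cite{nesterenko,lai}.

\begin{lemma}[Integral presentation]\label{lem:integral}
If $\deg P\le8n-2$, then
\[
  L(P)=6\lambda\sum_ka_kP(k)-\frac1{2\pi}\int_{-\infty}^{\infty}(RPK)(z_0+\ii y)\,dy .
\]
\end{lemma}

\begin{proof}
Let $\psi(z)=\sum_{j\ge0}g(z+j)$. Then $\psi(z+1)=\psi(z)-g(z)$ and $\psi'(1)=-6C-6\lambda$. Near a node $k$ we therefore have
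\[
  \psi(z)=\psi(1)+\psi_k(z)-6\lambda(z-k)+O\bigl((z-k)^2\bigr).
\]
Since $RP=O(z^{-2})$ at infinity, its residues sum to zero. The constant $\psi(1)$ drops out, and
\[
  \sum_k\Res_{z=k}RP\psi=L(P)-6\lambda\sum_ka_kP(k).
\]
In the half-plane $\operatorname{Re}z\ge z_0$, the zeros of $U$ cancel the poles of $\psi$, and $\psi$ is bounded for large $|z|$. Closing the contour to the right shows that the left side equals $-\frac1{2\pi}\int(RP\psi)(z_0+\ii y)\,dy$. In the half-plane $\operatorname{Re}z\le z_0$, the function $RP(K-\psi)$ is holomorphic and $O(z^{-2})$. Its integral along the line vanishes, so we may replace $\psi$ by $K$.
\end{proof}

\step{The rate of decay.}
Define
\begin{align*}
  \sigma&=8-8\log2+3\log3-20\log5,\\
  \tau&=8-48\log2+20\log3+38\log5-14\log7,\\
  \eta&=16\log2-24 .
\end{align*}

\begin{lemma}[Upper bound]\label{lem:upper}
If $4n-4\le m\le4n$ and $\Delta_m\neq0$, then
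\[
  \log|\Delta_m|\le-16n^2\log n+\eta n^2+m\log\bigl(He^{\sigma n}+|\lambda|e^{\tau n}\bigr)+o(n^2).
\]
\end{lemma}

\begin{proof}
We use the shifted Mittag-Leffler polynomials \cite{bateman}, defined by
\[
  \Bigl(\frac{1+w}{1-w}\Bigr)^{z-z_0}=\sum_{j\ge0}M_j(z)w^j\qquad(|w|<1).
\]
The polynomial $M_j\in\Q[z]$ has degree $j$ and leading coefficient $2^j/j!$. In the unit disc, $|\arg\frac{1+w}{1-w}|<\pi/2$. Also $0<k-z_0<10n$ for each node $k$. Cauchy's inequality, with $|w|\to1$ and with $|w|=1/5$ respectively, gives
\[
  |M_j(z_0+\ii y)|\le e^{\pi|y|/2},\qquad
  |M_j(k)|\le5^{4n}(3/2)^{10n}\qquad(j<4n).
\]

Next, $|U(z_0+\ii y)|^{1/3}/(2n)!$ is the modulus of the coefficient of $w^{2n}$ in $(1-w)^{-1/2-\ii y}$. On the circle $|w|=\sqrt3/2$ we have $|\arg(1-w)|\le\pi/3$ and $|1-w|^{-1/2}<3$. Cauchy's inequality gives
\[
  |U(z_0+\ii y)|\le27\,(2n)!^3\,(4/3)^{3n}e^{\pi|y|}.
\]
For $V$, keep $y$ in the factor with $k=n+1$ and discard it in the others. For $K$, use $|\cos\pi z|\le|\sin\pi z|=\cosh\pi y$ on the line. This gives
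\[
  |V(z_0+\ii y)|\ge(1+y^2)\frac{(10n-1)!^2}{(3n)!^2},\qquad
  |K(z_0+\ii y)|\le400He^{-2\pi|y|}.
\]
Finally, since $\binom{7n-1}{8n-k}\le2^{7n}$,
\[
  0<a_k=\frac{U(k)}{(k-n-1)!^2\,(8n-k)!^2}\le\frac{(10n)!^3}{(8n)!^3}\cdot\frac{4^{7n}}{(7n-1)!^2}.
\]

Apply Lemma~\ref{lem:integral} to $P=M_iM_j$ with $i,j<4n$. The exponentials in $|y|$ cancel exactly, and $(1+y^2)^{-1}$ is integrable. With an absolute implied constant,
\[
  |L(M_iM_j)|\ll H\,\frac{(2n)!^3(3n)!^2}{(10n-1)!^2}\Bigl(\frac43\Bigr)^{3n}
  +|\lambda|\,n\,\frac{(10n)!^3\,4^{7n}\,5^{8n}}{(8n)!^3(7n-1)!^2}\Bigl(\frac32\Bigr)^{20n}.
\]
By Stirling's formula this is at most $n^{-8n}e^{o(n)}(He^{\sigma n}+|\lambda|e^{\tau n})$. By \eqref{eq:basis},
\[
  |\Delta_m|\le m!\,e^{S(m)}\,2^{-m(m-1)}\max_{i,j<m}|L(M_iM_j)|^m .
\]
By \eqref{eq:S}, the factor in front of the maximum has logarithm $16n^2\log n+\eta n^2+o(n^2)$. The claim follows.
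\end{proof}

\step{Controlling the arithmetic growth.}
Let $e_j$ be the order of $R$ at the integer $j$. It equals $3$ at the $2n$ zeros, $-2$ at the $7n$ nodes, and $0$ elsewhere, so $\sum_je_j^2=46n$. Fix a prime $p$, and for integers $a,b$ put
\[
  \ell=\ell_p=\Bigl\lfloor\frac{\log10n}{\log p}\Bigr\rfloor,\qquad
  \langle a,b\rangle=\min\bigl(v_p(a-b),\ell\bigr).
\]
Thus $\langle a,b\rangle$ counts the $r\in\{1,\dots,\ell\}$ with $a\equiv b\pmod{p^r}$, and it equals $v_p(a-b)$ when $0<|a-b|<10n$. For any sequence of nodes $k_0,k_1,\dots$, with repetitions allowed, define
\[
  P_i(z)=\prod_{s<i}(z-k_s),\qquad
  c_i(k)=2\ell-\sum_je_j\langle k,j\rangle-2\sum_{s<i}\langle k,k_s\rangle .
\]
We claim that, for each node $k$,
\begin{equation}\label{eq:local}
  v_p\Bigl(\Res_{z=k}RP_iP_j\psi_k\Bigr)\ge-\frac{c_i(k)+c_j(k)}2 .
\end{equation}
To see this, substitute $z=k+p^\ell w$. If $a\ne k$ is a zero or a node, then $z-a$ is $p^{\langle k,a\rangle}$ times a unit of $\Z_{(p)}[[w]]$, while $z-k=p^{\langle k,k\rangle}w$. Moreover $\psi_k\in p^{-3\ell}\Z_{(p)}[w]$ and $dz=p^\ell dw$. Multiplying these factors proves \eqref{eq:local}.

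It remains to choose the sequence $(k_s)$. For small primes we choose it greedily, as in Bhargava's $p$-orderings \cite{bhargava}. The resulting bound involves the rational number
\[
  \Omega=\prod_{i\ne j}|i-j|^{e_ie_j},
\]
where the product runs over ordered pairs of integers.

\begin{lemma}[Small primes]\label{lem:small}
If $m\le4n$ and $p\le5n$, then
\[
  -v_p(\Delta_m)\le\frac{47}2\,n\,\ell_p+\frac14v_p(\Omega)-\frac n2\,\mathbf 1_{p>2n}.
\]
\end{lemma}

\begin{proof}
Choose $k_i$ successively to maximize $c_i(k)$ over the nodes. By \eqref{eq:local} and \eqref{eq:weights}, we have $-v_p(\Delta_m)\le\sum_{i<m}c_i(k_i)$. For a residue class $\rho$, let $E_\rho=\sum_{j\in\rho}e_j$, and let $m_\rho$ count the $i<m$ with $k_i\in\rho$. Then
\begin{align*}
  \sum_{i<m}c_i(k_i)
  &=\sum_{r=1}^{\ell}\ \sum_{\rho\bmod p^r}\bigl(2m_\rho-m_\rho E_\rho-m_\rho(m_\rho-1)\bigr)\\
  &=3m\ell+\frac14\sum_{r,\rho}E_\rho^2-\sum_{r,\rho}\Bigl(m_\rho+\frac{E_\rho}2\Bigr)^2 .
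\end{align*}
Here $3m\le12n$, and
\[
  \sum_{r,\rho}E_\rho^2=\sum_{i,j}e_ie_j\langle i,j\rangle=46n\ell+v_p(\Omega).
\]
The subtracted sum of squares is nonnegative. If $p>2n$, the zeros lie in $2n$ distinct classes modulo $p$. Each of these has odd $E_\rho$, so that sum is at least $n/2$.
\end{proof}

\begin{lemma}[Large primes]\label{lem:large}
Let $m\le4n$ and $p>5n$. With $t=(7n-p)_+$ and $u=(8n-p)_+$,
\[
  -v_p(\Delta_m)\le2t+2\min(4n,t+u)+2\min(4n,2u).
\]
\end{lemma}

\begin{proof}
Let $F$ be the set of the $u$ nodes greater than $p$, and $F'$ the set of the $t$ nodes greater than $p+n$. Let $(k_s)$ list $F'$, then $F$, then $F\setminus F'$, and continue arbitrarily. The first $2u$ terms contain each element of $F$ twice. It suffices to verify the hypothesis of \eqref{eq:weights} with
\[
  \gamma_i=2\bigl(\mathbf 1_{i<t}+\mathbf 1_{i<t+u}+\mathbf 1_{i<2u}\bigr)\ge0 .
\]

Suppose that $k\le p$ is a node and that $RP_iP_j$ has no pole at $k+p$. Then no other pole is congruent to $k$ modulo $p$, and $\psi_k\in\Z_{(p)}[z]$. So the residue of $RP_iP_j\psi_k$ at $k$ is $p$-integral. This settles the case $\max(i,j)\ge2u$, in which all poles in $F$ are cancelled.

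Now let $i,j<2u$, so that $p<8n$ and $\ell=1$. By the same observation, we need only consider nodes $k$ congruent to some $k'\in F$. Since $k'-p>0$ and $k'-2p<-2n$, this class contains no zero of $R$. It contains two nodes if $k'\in F'$, and one otherwise. Accordingly $c_0(k)$ is $6$ or $4$, and each $k_s$ in the class lowers the value by $2$. All these values are therefore at most $4$ once $F'$ has been listed, and at most $2$ once $F$ has followed. Thus $c_i(k)\le\gamma_i$ and $c_j(k)\le\gamma_j$, and \eqref{eq:local} finishes the proof.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
If $m\le4n$ and $\Delta_m\ne0$, then $\log|\Delta_m|\ge-16n^2\log n-Dn^2-o(n^2)$, where
\[
  D=\tfrac{289}2+147\log2+\tfrac{27}2\log3-150\log5+49\log7 .
\]
\end{lemma}

\begin{proof}
Count the pairs consisting of a zero and a node by inclusion--exclusion on the intervals $(-2n,8n]$, $(0,8n]$, $(-2n,n]$, $(0,n]$. This gives
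\[
  \log\Omega=9S(2n)+4S(7n)-6\bigl(S(10n)-S(8n)-S(3n)+S(n)\bigr),
\]
and hence, by \eqref{eq:S},
\[
  \tfrac14\log\Omega=16n^2\log n+\bigl(147\log2+\tfrac{27}2\log3-150\log5+49\log7-24\bigr)n^2+o(n^2).
\]
For $p>5n$, only pairs with $|i-j|=p$ contribute to $v_p(\Omega)$, so
\[
  \tfrac14v_p(\Omega)=2(7n-p)_+-3\min\bigl(2n,(10n-p)_+\bigr).
\]
Insert Lemmas~\ref{lem:small} and~\ref{lem:large} into $-\log|\Delta_m|=-\sum_pv_p(\Delta_m)\log p$, and write
\[
  \sum_{p\le5n}v_p(\Omega)\log p=\log\Omega-\sum_{p>5n}v_p(\Omega)\log p .
\]
Since $\ell_p=1$ for $\sqrt{10n}<p\le5n$, we have $\sum_{p\le5n}\ell_p\log p=5n+o(n)$. By \eqref{eq:pnt}, the terms other than $\frac14\log\Omega$ contribute the following multiples of $n^2$, up to $o(n^2)$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lllr}
\toprule
term & primes & evaluation & rate\\
\midrule
$\frac{47}2n\ell_p$ & $p\le5n$ & $\frac{47}2\cdot5$ & $117.5$\\
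$-\frac n2$ & $2n<p\le5n$ & $-\frac12\cdot3$ & $-1.5$\\
$-\frac14v_p(\Omega)$ & $p>5n$ & $3\int_5^{10}\min(2,10-x)\,dx-2\int_5^7(7-x)\,dx$ & $20$\\
$2t$ & $p>5n$ & $2\int_5^7(7-x)\,dx$ & $4$\\
$2\min(4n,t+u)$ & $p>5n$ & $2\int_5^7\min(4,15-2x)\,dx+2\int_7^8(8-x)\,dx$ & $12.5$\\
$2\min(4n,2u)$ & $p>5n$ & $2\int_5^8\min(4,16-2x)\,dx$ & $16$\\
\midrule
\textbf{total} & & & $\mathbf{168.5}$\\
\bottomrule
\end{tabular}
\end{center}
Adding $168.5\,n^2$ to $\frac14\log\Omega$ proves the lemma.
\end{proof}

\step{Nonvanishing.}
Following the idea of \cite[\S5]{flsz}, we show that a long run of vanishing determinants would produce a rational solution of the difference equation of $\psi$.

\begin{lemma}[Nonvanishing]\label{lem:nonvanishing}
For every $n\ge2$, we have $\Delta_m\ne0$ for some $m$ with $4n-4\le m\le4n$.
\end{lemma}

\begin{proof}
Let $m\le4n$ be maximal with $\Delta_m\ne0$, and suppose that $m\le4n-5$. Lemma~\ref{lem:kronecker} gives a monic $P$ of degree $m$ with $L(z^jP)=0$ for $j<4n$. Choose a polynomial $T$ of degree less than $14n$ such that
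\begin{equation}\label{eq:T}
  T\equiv UP\psi_k\pmod{(z-k)^2}\qquad\text{for every node }k .
\end{equation}
Then $L(z^jP)=\sum_k\Res_{z=k}z^jT/V$ is the coefficient of $z^{-j-1}$ in the expansion of $T/V$ at infinity. Hence $\deg T\le10n-1$.

Put $f=T/(UP)$. Since $(z+2n)^3U(z)=z^3U(z+1)$, we have
\begin{align*}
  W(z)&:=(z+2n)^3U(z)P(z)P(z+1)\bigl(f(z)-f(z+1)-g(z)\bigr)\\
  &\phantom{:}=(z+2n)^3T(z)P(z+1)-z^3T(z+1)P(z)-z^3g(z)U(z+1)P(z)P(z+1).
\end{align*}
This is a polynomial of degree at most $10n+m+2\le14n-3$. For $n<k<8n$, the definition of $\psi_k$ gives
\[
  \psi_k(z)-\psi_{k+1}(z+1)=g(k)+g'(k)(z-k).
\]
Substituting \eqref{eq:T} for $k$ and $k+1$ into the second expression for $W$ now shows that $(z-k)^2$ divides $W$. This gives $14n-2$ zeros, counted with multiplicity. Therefore $W=0$, that is,
\[
  f(z)-f(z+1)=g(z).
\]
As $(A,B)\ne(0,0)$, the function $g$ has exactly one pole, at $0$. So $f$ has a pole at some integer. If $\alpha$ and $\beta$ are its least and greatest integer poles, then the left side has poles at both $\alpha-1$ and $\beta$, a contradiction.
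\end{proof}

\step{Proof of the main theorems.}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
By Appendix~\ref{app:numbers},
\begin{equation}\label{eq:numbers}
  D+\eta<102.25,\qquad\sigma<-26.438,\qquad\tau<30.618 .
\end{equation}
Take $m$ from Lemma~\ref{lem:nonvanishing}, and compare Lemmas~\ref{lem:upper} and~\ref{lem:lower}. The terms in $n^2\log n$ cancel. Since $102.25/4<25.563$, there is an integer $n_0$, independent of $A,B,C$, such that for all $n\ge n_0$,
\[
  \log\bigl(He^{\sigma n}+|\lambda|e^{\tau n}\bigr)\ge-\frac{102.25\,n^2}{4n-4}\ge-25.563\,n+\log2 .
\]
By \eqref{eq:numbers}, this implies
\[
  He^{-7n/8}+|\lambda|e^{56.2\,n}\ge2\qquad(n\ge n_0).
\]
Choose $n=n_0+\lceil\frac87\log H\rceil$. The first term is then at most $1$, and $\frac87\cdot56.2<64.3$. Hence
\[
  |\lambda|\ge e^{-56.2\,n}\ge e^{-56.2(n_0+1)}H^{-64.3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
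Let $\xi=A\zeta(3)+B\zeta(4)$, and let $d\ge1$ be a common denominator of $A$ and $B$. For integers $a$ and $q\ge1$, apply Theorem~\ref{thm:form} to $(qdA,qdB,da)$. This gives $|\xi-a/q|\ge\kappa'q^{-65.3}$, where $\kappa'>0$ depends only on $A$ and $B$. So $\xi$ is irrational and $\mu(\xi)\le65.3$.
\end{proof}

\section{Discussion and Outlook}\label{sec:outlook}

The construction of \cite{cmf} supplies explicit Ap\'ery-type sequences, which our argument does not. We also do not address the other results of that paper: its sharper individual bounds for $\mu(\zeta(2))$ and $\mu(\zeta(3))$, and its theorem on Gregory series. The bound for $\zeta(3)$ has since been improved by determinant methods \cite{dr}.

We chose the parameters and estimates for brevity, and the exponent $64.3$ is not optimized. For example, Lemma~\ref{lem:upper} discards almost all growth of $V$ along the contour, and maximizes the factors of $a_kM_i(k)M_j(k)$ separately. It would be interesting to know how far the exponent falls when the zeros and poles are given independent ranges, as in \cite{cmf,dr}.

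\appendix

\section{Calculations from Section~\ref{sec:proof}}\label{app:numbers}

To eight decimal places,
\[
  \log2=0.69314718,\quad\log3=1.09861229,\quad\log5=1.60943791,\quad\log7=1.94591015 .
\]
The table lists the summands of each constant, rounded to five places.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lrrrrrr}
\toprule
 & rational & $\log2$ term & $\log3$ term & $\log5$ term & $\log7$ term & total\\
\midrule
$\sigma$ & $8$ & $-5.54518$ & $3.29584$ & $-32.18876$ & $0$ & $-26.43810$\\
$\tau$ & $8$ & $-33.27106$ & $21.97225$ & $61.15864$ & $-27.24274$ & $30.61709$\\
$\eta$ & $-24$ & $11.09035$ & $0$ & $0$ & $0$ & $-12.90965$\\
$D$ & $144.5$ & $101.89264$ & $14.83127$ & $-241.41569$ & $95.34960$ & $115.15782$\\
\bottomrule
\end{tabular}
\end{center}
Each total is accurate to within $4\cdot10^{-5}$, which proves \eqref{eq:numbers}.

\end{document}
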